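# Bose-Einstein Correlations for Any Number of Mixed Neutral Mesons

Claude

*Autonomous unpublished manuscript*

**Abstract**

The factor of two by which Bose correlations enhance the time-integrated CP asymmetry of a $B^0\bar B^0$ pair is shown to be the first case of a general law. For $N$ pairs from any flavor-conserving source, the enhancement over $N$ incoherent pairs is exactly $\langle J(J+1)\rangle/N$, where $J$ is the total quasispin. Its maximum is $N+1$. The maximum enhancement of the all-$K_S$ state of $N$ kaon pairs is $\binom{2N}{N}$. With same-sign lepton tags, two or more $B$ pairs in one spatial state give a larger asymmetry than any single pair. The least upper bound over all sources and all tags which count leptons is $|\sin\theta|/\sqrt{1+x^2}$, where $\theta$ is the CP phase and $x$ the mixing parameter. For $B_d$ this is $0.79|\sin\theta|$, compared with $0.61|\sin\theta|$ for a pair.

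---

Identical pions are produced preferentially with nearly equal momenta [1]. A $K^0$ and a $\bar K^0$ behave in the same way when both are detected as $K_S$ [2,3]. Lipkin [2] showed that this enhancement is absent within any one partial wave. He also showed that the same correlation doubles the lepton asymmetry in $B^0\bar B^0\to(\psi K_S)(\ell^\pm X)$, because it selects the $C$-even state, whose asymmetry survives integration over time [4].

The same factor of two multiplies the linear mixing terms for $C$-even charm pairs [5]. New sources of such pairs have been proposed, and the pairs have recently been observed [6]. General flavor density matrices have been worked out for one meson [7] and for two [3,8], and postselection of the decay state has been proposed as a way to amplify CP violation [9]. All this work treats at most two mixing mesons, for which the Bose factor cannot exceed two.

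Here we allow any number of mesons and any degree of coherence. We begin with the complete distribution of decay modes and apply it to kaons. We then find the exact enhancement of the CP asymmetry and the largest value which the asymmetry can approach.

Our tool is quasispin [10], together with several ideas from quantum optics. These are the growth of collective effects as $J(J+1)$ [11], the interference of two equal Fock states [12], the classification of partly distinguishable photons by total spin [13], and the creation of a relative phase by detecting part of a condensate [14]. The new results concern their consequences for mesons which mix and decay at unobserved times. The properties of Legendre polynomials used below are standard [15].

Choose a region of momentum space, which we call the cell, and take events with $n$ neutral mesons of one species in it. Assign quasispin $\sigma_z=+1$ to the meson and $\sigma_z=-1$ to the antimeson. Tracing the Bose-symmetric state over momenta and over all other particles leaves a permutation-invariant density matrix $\rho$ for $n$ quasispins. Flavor conservation in production implies $[\rho,J_z]=0$. Let $p_{Jm}$ be the probability of total quasispin $J$ with projection $m$.

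As in ref. [2], the mesons propagate and decay independently once produced. Each class $c$ of decays of one meson is then described by a positive $2\times2$ matrix $E_c$, with $\sum_cE_c=1$. The numbers $n_c$ of decays in these classes have the generating function

$$G=\Big\langle\prod_c z_c^{n_c}\Big\rangle={\rm Tr}\,\rho M^{\otimes n},\qquad M=\sum_c z_cE_c. \tag{1}$$

The operator $M^{\otimes n}$ does not connect different quasispin multiplets, and it acts identically on all multiplets with the same $J$. We may therefore evaluate it on one built from $n/2-J$ singlet pairs and $2J$ symmetrized mesons. Each singlet gives a factor $\Delta=\det M$. The symmetrized mesons give the coefficient of $\xi^{J+m}\eta^{J-m}$ in $(M_{11}\xi+M_{21}\eta)^{J+m}(M_{12}\xi+M_{22}\eta)^{J-m}$. Thus

$$G=\sum_{J,m}p_{Jm}\,\Delta^{n/2-J}\sum_k\binom{J+m}{k}\binom{J-m}{k}M_{11}^{J+m-k}M_{22}^{J-m-k}(M_{12}M_{21})^k. \tag{2}$$

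Unless stated otherwise the cell is neutral: it holds $N$ mesons and $N$ antimesons, so that $m=0$. The inner sum then gives a Legendre polynomial,

$$G=\Delta^N\sum_{J=0}^Np_JP_J(w), \tag{3a}$$

$$u=M_{11}M_{22},\qquad v=M_{12}M_{21},\qquad \Delta=u-v,\qquad w=\frac{u+v}{u-v}. \tag{3b}$$

Since $P_J'(1)=J(J+1)/2$, the expansion in $v$ begins

$$G=u^N+N(R-1)u^{N-1}v+O(v^2), \tag{4a}$$

$$R\equiv\frac{\langle J(J+1)\rangle}{N},\qquad 0\le R\le N+1. \tag{4b}$$

In incoherent production $\rho$ is diagonal in the flavor of every meson, so that $G=u^N$ and $R=1$. The value $R=N+1$ occurs just when $p_N=1$. We call this the symmetric state. Bose statistics requires it whenever all $2N$ mesons occupy one spatial state.

Independent emission interpolates between these cases. Let $d_i$ and $\bar d_i$ annihilate a meson and an antimeson in the spatial state $i$, so that $J_+=\sum_id_i^\dagger\bar d_i$. On states with $m=0$,

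$$\vec J^{\,2}=J_-J_+=N+\sum_{ij}d_i^\dagger d_j\,\bar d_j^\dagger\bar d_i .$$

If the mesons are emitted independently of the antimesons, with one-body density matrices $\gamma$ and $\bar\gamma$ of trace $N$, this gives

$$R=1+{\rm Tr}(\gamma\bar\gamma)/N. \tag{5}$$

For one pair in the states $a$ and $b$, eq. (5) reduces to the factor $1+\delta_{ab}$ of ref. [2].

We first apply these formulas to kaons, neglecting CP violation. The number $n_S$ of $K_S$ mesons is counted by $M=[z(1+\sigma_x)+(1-\sigma_x)]/2$, for which $\Delta=z$ and $w=(z+z^{-1})/2$. The Fourier expansion of $P_J$ gives

$$\langle z^{n_S}\rangle=\sum_Jp_J\sum_{k=0}^Jc_kc_{J-k}\,z^{N+J-2k},\qquad c_k=4^{-k}\binom{2k}{k}. \tag{6}$$

The term $J=N$ is the known distribution for two equal Fock states at a beam splitter [12]. Eq. (6) has three consequences:

1. All $2N$ kaons are $K_S$ with probability $c_Np_N$, compared with $4^{-N}$ in incoherent production. The greatest possible enhancement is therefore $\binom{2N}{N}=2,6,20,\dots$, and the symmetric state attains it.

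2. At fixed $J$ the branching fractions are pure numbers, the same for every cell. Enhancement arises only from a change in the weights $p_J$. This extends the partial-wave result of ref. [2], since for one pair the even and odd waves have $J=1$ and $J=0$.

3. The variance of $n_S$ is $NR/2$, because $P_J(\cosh\lambda)=1+J(J+1)\lambda^2/4+\dots$. The full distribution determines every $p_J$ in turn, starting from $p_N$, since the largest $n_S$ reached by quasispin $J$ is $N+J$.

We now turn to $B$ mesons, with one decay into $\psi K_S$ and no measurement of time. We keep the assumptions of ref. [2]. The two mass eigenstates have a common width $\Gamma$ and mass difference $\omega$, CP violation is described by one phase $\theta$, and a lepton identifies the flavor at decay. Define

$$x=\frac\omega\Gamma=\tan\alpha>0,\qquad I_c=\frac1{1+x^2},\qquad I_s=\frac x{1+x^2}, \tag{7}$$

so that $I_c^2+I_s^2=I_c=\cos^2\alpha$.

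A *counting experiment* selects $\psi K_S$ decays by the numbers $n_\pm$ of positive and negative leptons from the other mesons in the cell. It may also use the net flavor of the cell, if the rest of the event reveals it. The selected rate is compared with the rate for the charge-conjugate selection. For cells which are not neutral we assume charge-symmetric production, $p_{Jm}=p_{J,-m}$. We write the asymmetry of the two rates as $-a\sin\theta$.

One meson of known initial flavor has $|a|=I_s$. An incoherent pair has $a=I_cI_s$, and the Bose-correlated pair of ref. [2] has $a=2I_cI_s$. We shall derive three results which go beyond these values.

First, the asymmetry formed from all $\psi K_S$-lepton combinations has, for any source of $N$ pairs,

$$a=\frac{R\,I_cI_s}{2N-1}. \tag{8}$$

The enhancement over incoherent production is therefore exactly $R$, with maximum $N+1$.

Second, the combinatorial dilution $2N-1$ disappears when all the other mesons give leptons of one sign. Incoherent production then gives $a=I_cI_s$ for every $N$. The largest value for $N$ pairs occurs in the symmetric state and is

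$$a=(1+r_N)I_cI_s,\qquad 1=r_1<r_2<r_3<\dots\to\sqrt{2+x^2}. \tag{9}$$

Third, over all flavor-conserving sources and all counting experiments, for every $x$,

$$\sup|a|=\frac1{\sqrt{1+x^2}}. \tag{10}$$

Neutral cells suffice to approach this limit when $x^2(1+x^2)\le1$, that is, for $x$ up to about $0.786$. This includes the $B_d$ value $x=0.77$ [16].

The origin of these results is simple in quasispin language. The time-integrated $\psi K_S$ rate is most sensitive to $\theta$ when the meson starts as a particular coherent mixture of $B^0$ and $\bar B^0$. Flavor conservation forbids the direct production of such a mixture. In the symmetric state, however, the transverse components of all the quasispins are correlated. Mixing lets each lepton measure a transverse component, and enough leptons can steer the remaining meson into the required state.

For the explicit calculation we absorb $e^{i\theta}$ into the $\bar B^0$ state. The evolution operator is then $e^{-\Gamma t/2}e^{-i\omega t\sigma_x/2}$, and the state which decays into $\psi K_S$ has quasispin direction $(\cos\theta,-\sin\theta,0)$. Averaging over the decay time replaces $\sigma_z$ and $\sigma_y$ respectively by

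$$L=I_c\sigma_z+I_s\sigma_y,\qquad X=I_c\sigma_y-I_s\sigma_z. \tag{11}$$

Let $\epsilon$ be the probability that a meson yields a detected lepton. The matrices for $\ell^\pm$ and, apart from a constant factor, for $\psi K_S$ are

$$E_\pm=\tfrac\epsilon2(1\pm L),\qquad F=1+\sigma_x\cos\theta-X\sin\theta. \tag{12}$$

Leptons are thus counted by $M=g+hL$, where

$$g=1-\epsilon+\tfrac\epsilon2(z_++z_-),\qquad h=\tfrac\epsilon2(z_+-z_-), \tag{13a}$$

$$u=g^2-h^2I_c^2,\qquad v=h^2I_s^2. \tag{13b}$$

The generating function $W$ for the leptons accompanying a $\psi K_S$ decay is obtained by replacing one factor $M$ in eq. (1) by $F$. It equals $(2N)^{-1}dG(M+\delta F)/d\delta$ at $\delta=0$. At this point

$$du/d\delta=2g-2hI_cI_s\sin\theta,\qquad dv/d\delta=-2hI_cI_s\sin\theta .$$

With subscripts on $G$ denoting partial derivatives, we obtain

$$W=\frac1N\big[\,g\,G_u-h\,I_cI_s\sin\theta\,(G_u+G_v)\big]. \tag{14}$$

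At $z_\pm=1$ we have $W=1$. The yield of $\psi K_S$ per meson is therefore the same in every neutral cell.

The operator $\partial_u+\partial_v$ annihilates $\Delta$ and takes $w$ into $2/\Delta$. Moreover $P_J'=\sum(2l+1)P_l$, with the sum over nonnegative $l=J-1,J-3,\dots$. Hence

$$\frac{G_u+G_v}N=\frac2N\Delta^{N-1}\sum_Jp_JP_J'(w)=R\,\tilde G,\qquad \tilde G=\Delta^{N-1}\sum_{l=0}^{N-1}\tilde p_lP_l(w). \tag{15}$$

The $\tilde p_l$ are nonnegative, and setting $w=1$ shows that they add to one. (If $R=0$ the whole term vanishes.) Comparison with eq. (3a) shows that $\tilde G$ is itself the lepton generating function for a possible state of $N-1$ pairs. Its coefficients are therefore probabilities.

Since $u$ and $v$ are even in $h$, the part of $W$ which is odd under reversal of the lepton charges is

$$W_{\rm odd}=-R\,\epsilon I_cI_s\sin\theta\;\frac{z_+-z_-}2\;\tilde G. \tag{16}$$

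The entire CP-violating signal is thus $R$ times that of one incoherent pair, convolved with a charge-symmetric distribution of additional leptons.

For the lepton charge $Q=n_+-n_-$, eq. (16) gives $\langle Q\rangle=-R\epsilon I_cI_s\sin\theta$. Dividing by $\langle n_++n_-\rangle=\epsilon(2N-1)$ proves eq. (8). Eq. (16) also shows that no charge-odd function of the lepton counts with values in $[-1,1]$ can have a mean larger than $(N+1)\epsilon I_cI_s|\sin\theta|$.

For slow mixing this bound is reached by a majority vote. Put $\epsilon=1$ and classify every event by the sign of $Q$. In $\tilde G$ the charge is even, so the factor $z_+-z_-$ decides the sign only when that charge is zero. Thus $a=RI_cI_sT$, where $T$ is the probability of zero charge in $\tilde G$. With $z_\pm=e^{\pm i\varphi}$,

$$T=\frac1\pi\int_0^\pi\tilde G\,d\varphi,\qquad \Delta=1-(1-I_c)\sin^2\varphi,\qquad w=1-\frac{2I_s^2\sin^2\varphi}\Delta. \tag{17}$$

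Expanding $\tilde G$ to order $\varphi^2$ gives its mean square charge,

$$2(N-1)(1-I_c)+2I_s^2\sum_l\tilde p_l\,l(l+1)\le2(N^2-1)x^2 .$$

A nonzero even charge has square at least four, so $1-T\le(N^2-1)x^2/2$. For the symmetric state this yields

$$(N+1)\Big[1-\tfrac12(N^2-1)x^2\Big]\le\frac a{I_cI_s}\le N+1. \tag{18}$$

When $Nx\ll1$ the factor $N+1$ therefore appears with no combinatorial dilution.

The growth saturates when $Nx$ is of order one. Let $N\to\infty$ in the symmetric state with $Nx=y$ fixed, so that $\Delta^{N-1}\to1$ uniformly. Denote Bessel functions by $\mathcal J_l$. The Mehler-Heine limit $P_N(1-\zeta^2/2N^2)\to\mathcal J_0(\zeta)$ is uniform for bounded complex $\zeta$ and may be differentiated. Eqs. (15) and (17) then give

$$a\to\frac1\pi\int_0^\pi\frac{\mathcal J_1(2y\sin\varphi)}{\sin\varphi}\,d\varphi=y\,[\mathcal J_0^2(y)+\mathcal J_1^2(y)]. \tag{19}$$

The two expressions are equal because both vanish at $y=0$ and both have derivative $\mathcal J_0^2-\mathcal J_1^2$. For the integral this follows from Neumann's formula $\int_0^\pi\mathcal J_{2l}(2y\sin\varphi)d\varphi=\pi\mathcal J_l^2(y)$. At $y=1.4$ we find $a=0.86$. For a single pair $2I_cI_s$ never exceeds $0.65$, and it vanishes with $x$.

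The enhancement also improves the statistical precision. Expanding the even part of eq. (14) to second order in $\varphi$ for general $\epsilon$, using eq. (4a), gives

$$\langle Q^2\rangle=\epsilon(2N-1)+2\epsilon^2(N-1)\big[(R-1)I_s^2-I_c^2\big].$$

Suppose that $\theta$ is small and that the $\psi K_S$ decays are rare enough to come from separate events. The estimate of $\sin\theta$ from $\langle Q\rangle$ then has an inverse variance per decay, or effective tagging efficiency, of

$$\epsilon_{\rm eff}=\frac{\langle Q\rangle^2}{\langle Q^2\rangle\sin^2\theta}=\frac{\epsilon R^2I_c^2I_s^2}{2N-1+2\epsilon(N-1)[(R-1)I_s^2-I_c^2]}. \tag{20}$$

The best single pair has $\epsilon_{\rm eff}=4\epsilon I_c^2I_s^2$. For $\epsilon=1$ and $Nx\ll1$ the symmetric state improves on this by a factor $(N+1)^2/4$ per meson produced. At fixed $x$ and $\epsilon$ and large $N$ it gives $\epsilon_{\rm eff}\to I_c^2/2$, which is independent of $\epsilon$. Since $I_s\le1/2$, this exceeds the pair value for every $x$ whenever $\epsilon<1/2$.

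We next prove eq. (9). Keep only events in which all the other mesons give leptons. Since $E_++E_-$ is a multiple of the identity, this amounts to setting $\epsilon=1$. Accept an event with probability proportional to $(1+h)^{n_+}(1-h)^{n_-}$, where $0<h\le1$, and reverse the sign of $h$ for the conjugate selection. The case $h=1$ is the same-sign tag. The two rates are given by eq. (14) with $g=1$, so that

$$a=hI_cI_s\Big(1+\frac{G_v}{G_u}\Big). \tag{21}$$

For incoherent production $G_v=0$. For the symmetric state write $r_N=G_v/G_u$, where

$$G=u^N\sum_k\binom Nk^2\kappa^k,\qquad \kappa=\frac vu=\frac{h^2I_s^2}{1-h^2I_c^2}<1. \tag{22}$$

In this state $uG_u+vG_v=NG$ by homogeneity. Combining this with eq. (15) and the identity $(w^2-1)P_N'=N(wP_N-P_{N-1})$ gives

$$\frac{1+r_N}{u+vr_N}=\frac{2}{\Delta(w^2-1)}\Big(w-\frac{P_{N-1}(w)}{P_N(w)}\Big). \tag{23}$$

Here $w>1$, and $P_N(w)$ is the average over $\varphi$ of the positive quantity $(w+\sqrt{w^2-1}\cos\varphi)^N$. By the Schwarz inequality $P_{N-1}/P_N$ decreases strictly with $N$. The left side of eq. (23) increases with $r_N$, because $u>v$. Hence $r_N$ increases strictly from $r_1=1$.

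A component with $J<N$ has the generating function of $J$ symmetric pairs multiplied by $\Delta^{N-J}$. Differentiating this extra factor adds a positive term to $G_u$ and subtracts the same term from $G_v$. The ratio $G_v/G_u$ therefore lies between $-1$ and $r_J$, and equals $-1$ for $J=0$. A general source gives a weighted average of these ratios. The symmetric state is thus the best source of $N$ pairs for this tag.

To find the limit of $r_N$, regard the terms $\pi_k=\binom Nk^2\kappa^k$ as the weights of a random variable $k$ with mean $\bar k$ and variance $V$. Then $r_N=\bar k/[\kappa(N-\bar k)]$. Summing the relation $(k+1)^2\pi_{k+1}=\kappa(N-k)^2\pi_k$ over $k$ gives

$$\kappa(N-\bar k)^2-\bar k^2=(1-\kappa)V .$$

All $N$ zeros of $P_N$ lie in $(-1,1)$, so the polynomial (22) has $N$ negative zeros in $\kappa$. Factoring it shows that $k$ is distributed as a sum of $N$ independent variables with values 0 and 1. Therefore $0\le V\le\bar k(N-\bar k)/N$, and

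$$0\le1-\kappa r_N^2\le(1-\kappa)\,r_N/N .$$

Dividing by $1+\sqrt\kappa\,r_N$, which is at least $2\sqrt\kappa\,r_N$, we obtain

$$\frac1{\sqrt\kappa}-\frac{1-\kappa}{2N\kappa}\le r_N\le\frac1{\sqrt\kappa}. \tag{24}$$

At $h=1$ we have $\kappa=1/(2+x^2)$, which completes the proof of eq. (9).

Two pairs already give the enhancement $1+r_2=3(3+x^2)/(4+x^2)$, which exceeds $9/4$ for every $x$. For $x=0.77$ the same-sign tag gives:

| $N$ | 1 | 2 | 3 | $\infty$ |
|---|---|---|---|---|
| $1+r_N$ | 2 | 2.35 | 2.45 | 2.61 |
| $a$ | 0.607 | 0.712 | 0.744 | 0.792 |

For $N=2$ the tag keeps a fraction $(1-I_c^2+2I_s^2)/4=0.27$ of the three-lepton events.

It remains to prove eq. (10). Any selection on the other mesons leaves the signal meson with an initial density matrix $(1+\vec b\cdot\vec\sigma)/2$, where $|\vec b|\le1$. By eq. (12) its rate into $\psi K_S$ is proportional to

$$1+b_x\cos\theta-(I_cb_y-I_sb_z)\sin\theta .$$

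This is the time integral of the one-meson formula of ref. [7].

In a counting experiment $b_x=0$. The reason is that $M=g+hL$ has no $\sigma_x$ component, while eq. (2) depends on that component only through its square, in $M_{12}M_{21}$. Eq. (2) also shows that the conjugate selection has the same weight and the opposite values of $b_y$ and $b_z$. Consequently

$$|a|=|I_cb_y-I_sb_z|\le\sqrt{I_c^2+I_s^2}=\frac1{\sqrt{1+x^2}}, \tag{25}$$

with equality for $\vec b=\pm(0,\cos\alpha,-\sin\alpha)$. We must show that flavor-conserving sources come arbitrarily close to this state.

If $x^2(1+x^2)\le1$, take the neutral symmetric state and choose $h=x\sqrt{1+x^2}$. Then $\kappa=x^4$, and eqs. (21) and (24) give

$$a\ge\frac1{\sqrt{1+x^2}}\Big(1-\frac{1-x^2}{2Nx^2}\Big). \tag{26}$$

The bound is approached with a deficit of order at most $1/N$. Random acceptance is not essential here. The vector $\vec b$ of the accepted sample is an average over the values of $(n_+,n_-)$, so one of these values does at least as well.

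For arbitrary $x$, put $N_+$ mesons and $N_-$ antimesons in one spatial state, with the excess flavor balanced by other hadrons. Require all the leptons to be positive. The generating function is the term $J=n/2$ of eq. (2) with $M=1+L$. Its derivatives with respect to the elements of $M$ give the density matrix of the signal meson,

$$(1+b_z):(1-b_z):b_y=\frac{N_+-\bar k}{1+I_c}:\frac{N_--\bar k}{1-I_c}:\frac{\bar k}{I_s}. \tag{27}$$

The mean $\bar k$ now refers to the weights $\binom{N_+}k\binom{N_-}k\kappa^k$, with $\kappa=I_s^2/(1-I_c^2)$. Let $n\to\infty$ with

$$N_\pm/n\to\nu_\pm=\tfrac12[1\pm(I_c-\sin\alpha)].$$

The ratio of successive weights, $\kappa(N_+-k)(N_--k)/(k+1)^2$, decreases with $k$. In the limit it passes through one at $k/n=\nu$, where $\nu^2=\kappa(\nu_+-\nu)(\nu_--\nu)$. Outside any fixed interval around $\nu$ it is bounded away from one, so the weight there is exponentially small and $\bar k/n\to\nu$. Substitution verifies that the root is given by

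$$\nu=\tfrac12I_s\cos\alpha,\qquad \nu_\pm-\nu=\tfrac12(1\pm I_c)(1\mp\sin\alpha). \tag{28}$$

Eq. (27) now gives $\vec b\to(0,\cos\alpha,-\sin\alpha)$, which proves eq. (10). We have not determined whether neutral cells also reach the limit when $x^2(1+x^2)>1$.

We close with an example from charm, which exhibits the factor $N+1$ directly in the amplitudes. To first order in mixing, a $D^0$ becomes a $\bar D^0$ with relative amplitude $\mu\Gamma t$. The complex number $\mu$ may include a width difference and CP violation in mixing. Take $N$ pairs in the symmetric state. Let one meson decay at time $t_0$ into any state $f$, with amplitudes $A_f$ from $D^0$ and $\bar A_f$ from $\bar D^0$. Let the others give $N-1$ positive leptons and $N$ negative leptons, the latter at times $t_1,\dots,t_N$.

Without mixing, $f$ must come from a $D^0$. With one mixing transition it can come from a $\bar D^0$ in $N+1$ ways. Either its own parent oscillated, or that parent was born as a $\bar D^0$ and the parent of one of the $N$ negative leptons oscillated. All initial flavor assignments have the same amplitude in the symmetric state, so the total amplitude is proportional to

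$$A_f+\mu\Gamma\,(t_0+t_1+\dots+t_N)\,\bar A_f. \tag{29}$$

For a general source, the interference of $A_f$ with each of the last $N$ terms is multiplied by a factor $\chi$. This is the element of $\rho$ between two flavor assignments differing by one exchange, divided by the diagonal element. Each assignment admits $N^2$ exchanges, so $NR=\langle J_-J_+\rangle=N+N^2\chi$ and $1+N\chi=R$. Each $\Gamma t_j$ averages to one, and the time-integrated rate at fixed $N$ is proportional to

$$|A_f|^2+2R\,{\rm Re}(\mu A_f^*\bar A_f)+O(|\mu|^2). \tag{30}$$

For one pair, $R=0$, $1$ and $2$ reproduce the known $C$-odd, incoherent and $C$-even results [5]. With $N$ pairs the linear mixing term can be enhanced by $N+1$ and by no more.

We have not calculated production rates. Eq. (5) shows that independent emission gives $R>2$ only when spatial states are multiply occupied, which is not expected for heavy mesons at present colliders. The simplest test is therefore with four neutral kaons of nearly equal momenta and zero total strangeness. In the symmetric state eq. (6) gives $4K_S$, $2K_S2K_L$ and $4K_L$ in the ratio $3:2:3$, and no events with an odd number of $K_S$.
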